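\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\op}{\operatorname}
\newcommand{\oa}[1][3]{\overline{\calA}_{#1}}
\newcommand{\Sat}[1][g]{{\calA_{#1}^{\op{Sat}}}}
\newcommand{\Perf}[1][g]{{\calA_{#1}^{\op{Perf}}}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\Gr}{\op{Gr}}
\newcommand{\Exc}{\op{Exc}}
\newcommand{\hgt}{\op{ht}}
\newcommand{\Eff}{\op{Eff}}
\newcommand{\oE}{\overline{\op{Eff}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
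\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On the cones of effective cycles on $\mathcal A_g^{\mathrm{Perf}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Grushevsky and Hulek found five extremal effective rays of the cone of surfaces on the toroidal compactification of $\calA_3$. We study cycles of higher dimension $k$ on the perfect cone compactification of $\calA_g$, for every $g\ge3$. In codimension at least two we prove that the pseudoeffective cone has infinitely many extremal rays whenever $k>g$, and that the effective cone is not closed whenever $k>g$ or $k\ge 6$. For $g\ge4$ we also exhibit infinitely many extremal effective rays, spanned by loci of torsion points.
\end{abstract}

\maketitle

\section*{Introduction}
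Let $X$ be a complex projective variety. We write $\Eff_k(X)\subset H_{2k}(X,\RR)$ for the convex cone spanned by the $k$-dimensional subvarieties, and $\oE_k(X)$ for its closure. As in~\cite{CC15,GH}, a one-dimensional face of the first cone is called an {\em extremal effective ray}, and one of the second an {\em extremal ray}. The first question about these cones is whether finitely many subvarieties generate them.

For moduli spaces of pointed curves the answer is often negative. This was shown by Chen and Coskun~\cite{CC14,CC15} and by Mullane~\cite{Mul}, and recently in a wider range by Choi~\cite{Choi}.

\smallskip
For the perfect cone compactification $\Perf$ of the moduli space of principally polarized abelian varieties, of dimension $n_g:=g(g+1)/2$, the known results point the other way. Let $L$ be the Hodge class, $D$ the boundary divisor, and $M:=12L-D$. The pseudoeffective cone of divisors is two-dimensional. Shepherd-Barron~\cite{SB06} proved that $L$ and $M$ span the nef cone, and that two curves generate the cone of curves. The main theorem of Grushevsky and Hulek~\cite{GH} says that five surfaces
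$$S_A,\quad S_F,\quad S_D,\quad \overline{\sigma}_{C4},\quad \overline{\sigma}_{K3+1}$$
span extremal effective rays on $\oa:=\Perf[3]$. They conjecture that these surfaces generate the cone, and ask what happens in higher dimension and genus. We know of no earlier result on finite generation for $3\le k\le n_g-2$.

Our main result covers almost all of this range. To state it, let $N:\oa[1]\times\Perf\to\Perf[g+1]$ be the product map, and put
$$\Sigma\alpha:=N_*([\oa[1]]\times\alpha).$$
Thus $\Sigma$ raises both the genus and the dimension by one. The open stratum of the boundary of $\Perf[4]$ is the universal Kummer threefold. We let $O_d\subset\Perf[4]$ be the closure of the locus of its points of exact order $d$. This is an irreducible variety of dimension six.

\begin{thm}[Main theorem]\label{thm:main}
Let $g\ge 3$.
\begin{enumerate}
\item If $g<k\le n_g-2$, then $\oE_k(\Perf)$ has infinitely many extremal rays.
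\item If $\min(g+1,6)\le k\le n_g-2$, then $\Eff_k(\Perf)$ is not closed. Equivalently, $\oE_k(\Perf)$ has an extremal ray which is not spanned by an effective class.
\item The images under $\Sigma^{g-3}$ of the five surfaces above span five distinct extremal effective rays of $\Eff_{g-1}(\Perf)$. If $g\ge4$, then infinitely many distinct extremal effective rays of $\Eff_{g+2}(\Perf)$ are spanned by classes $\Sigma^{g-4}O_d$.
\end{enumerate}
\end{thm}

So for $k\ge6$, in every genus, $\Eff_k(\Perf)$ can be finitely generated only in codimension at most one. On $\oa$ itself the pseudoeffective cone of codimension two cycles is not polyhedral. The theorem falls short of a full classification, since it leaves finite generation undecided for $k\le\min(g,5)$; see Remark~\ref{rem:open}.

The first assertion of (3) is the only place where the theorem of~\cite{GH} is used. The idea of taking products with $\oa[1]$ is from the last remark of that paper. We add a version for pseudoeffective classes, and a proof that the relevant intersection numbers survive.

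\begin{rem}
For (1) we regard a boundary stratum as an abelian scheme, and compare the degree of a cycle with its N\'eron--Tate height. Classes of height zero obey a lower bound for the degree. Jacobi forms of fixed weight and large index then give classes which break this bound by an arbitrarily large multiple of their height. No polyhedral cone allows this.

Heights were studied through the Betti foliation by Cantat, Gao, Habegger and Xie~\cite{CGHX}, and our mass estimate is close to one of Gauthier and Vigny~\cite{GV}. The singularities of the invariant metric were used by Botero, Burgos Gil, Holmes and de Jong~\cite{BBHJ} to show that certain rings of Siegel--Jacobi forms are not finitely generated. In degree one, Jacobi forms of large order at infinity appear in~\cite{GSZ}.

For $k\le g$ we use instead the positivity of the Chern forms of the Hodge bundle, as Keel and Sadun did~\cite{KS}. We combine it with the Ax--Schanuel theorem in the manner of~\cite{KU,GMST}.
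\end{rem}

\subsection*{Outline of the paper}
We work with coarse moduli spaces and real coefficients. Classes are pulled back to finite covers, and cycles pushed forward from them, without change of notation. In Section~\ref{sec:strat} we define the intersection numbers that we need, and in Section~\ref{sec:product} we study $\Sigma$. Section~\ref{sec:zero} treats classes of height zero, and Section~\ref{sec:small} constructs classes of small height. Section~\ref{sec:lambda} is about the Chern numbers of the Hodge bundle on sixfolds. The main theorem is proved in Section~\ref{sec:extremal}, and Section~\ref{sec:further} discusses what remains open.

\section{The stratification of $\Perf$}\label{sec:strat}
Let $\pi:\Perf\to\Sat$ be the map to the Satake compactification. Put $\beta_i:=\pi^{-1}(\Sat[g-i])$, and let $U_i:=\Perf\setminus\beta_{i+1}$ be the locus of torus rank at most $i$. We write $\lambda_i$ for the Chern classes of the Hodge bundle $\EE$, with $\lambda_0=1$, and set
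$$t:=-D,\qquad H:=L+M=13L+t.$$
The class $H$ is ample by~\cite{SB06}.

A sequence of effective cycles of bounded degree on a projective variety has a subsequence converging in homology. Indeed, every cohomology class is represented by a smooth form on a neighborhood of the variety in projective space, and so its value on an effective cycle is bounded by a multiple of the degree. We will pass to such subsequences freely.

Over $U_3$ the level cover $\Perf(4)$ is smooth, and its boundary has simple normal crossings. We denote by $D_j$ the boundary components {\em taken with multiplicity four}, so that $D=\sum D_j$. The power sums $p_l:=\sum D_j^l$ are cohomology classes on $U_3$.

\begin{df}
The {\em tautological numbers} of a $k$-dimensional subvariety $Z\subset\Perf$ are the linear combinations of the following numbers.
\begin{itemize}
\item The degrees on $Z$ of polynomials in $D$ and the $\lambda$-classes.
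\item The numbers $\lambda_i\xi. Z$, where $i\ge g-3$ and $\xi$ is a polynomial in the $\lambda$-classes and the $p_l$. These are zero if $Z\subset\beta_4$. Otherwise we take a smooth projective generically finite cover of $Z$ mapping to $\Perf(4)$, extend the line bundles $\mathcal O(D_j)$ to it in any way, and divide the intersection number by the degree of the cover.
\end{itemize}
\end{df}

\begin{lm}
Tautological numbers are well defined, and are linear functions of the homology class.
\end{lm}
\begin{proof}
We work on the level cover. On a suitable smooth cover of any component of $\beta_4$ the universal semi-abelian scheme contains a split torus of rank four \cite[I.2.9]{FC}. Hence $\lambda_i$ vanishes there for $i\ge g-3$, and $\lambda_i|_{\beta_4}$ has weight less than $2i$. Being a Chern class, it lies in $F^i\cap\overline F{}^i$, so it is zero. Thus $\lambda_i$ lifts to a class $\tilde\lambda_i\in H^{2i}_c(U_3)$. The image of $\tilde\lambda_i\xi\in H_c^{2k}(U_3)$ in $H^{2k}(\Perf)$ takes the stated value on every $Z$.
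\end{proof}

Let $j>n_{g-3}$. Modulo Mumford's relation $c(\EE)c(\EE^\vee)=1$, the class $L^j$ lies in the ideal generated by the $\lambda_i$ with $i\ge g-2$. This is because the quotient ring is the cohomology of the Lagrangian Grassmannian of dimension $n_{g-3}$. So $L^j\xi. Z$ is tautological for every polynomial $\xi$ in $L$ and the $p_l$. It is computed by cutting $Z$ with $j$ general divisors from $\Sat$, which gives a complete effective cycle in $U_2$. For large $C$ the classes $CH\pm D_i$ are ample on $U_2$, and therefore
\begin{equation}\label{eq:dom}
|L^j\xi. Z|\le C_\xi\, L^jH^{k-j}. Z .
\end{equation}

We next recall the geometry of a boundary component $D_1$ over $U_2$; see~\cite{EGH}. Over a point of $\calA_{g-1}(4)$ its fiber is an abelian variety. Over $[A]\in\calA_{g-2}(4)$ it is a cycle of four $\PP^1$-bundles over $A\times A$. These are glued along their sections at $0$ and $\infty$, which form the stratum of the cone $\sigma_{K3}=\langle x_1^2,x_2^2,(x_1-x_2)^2\rangle$. On such a section the three classes $-D_j$ through it are given by the quadratic forms
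\begin{equation}\label{eq:indices}
x^2+xy,\qquad y^2+xy,\qquad -xy .
\end{equation}
Taking the components of each cycle alternately, we write $(D-D_1)|_{D_1}=D'+D''$, where each of $D'$ and $D''$ has pairwise disjoint components. Then $p_l$ restricts to $D_1^l+D'^l+D''^l$. Put
$$T_1:=t+D_1,\qquad T_2:=t+D',\qquad T_3:=t+D''.$$
Every symmetric polynomial in $T_1,T_2,T_3$ is the restriction of a polynomial in the $p_l$, which we denote by the same symbol.

\begin{lm}\label{lm:T}
The classes $T_j$ are nef on the fibers of $\pi$. Given $f\ge1$ and $\epsilon>0$, there is a constant $C_\epsilon$ such that
$$(T_1^f+T_2^f+T_3^f). Z\ \ge\ (1-\epsilon)H^f. Z-C_\epsilon\, LH^{f-1}. Z$$
for every complete $f$-dimensional subvariety $Z\subset D\cap U_2$ not contained in the stratum $\sigma_{K3}$.
\end{lm}
\begin{proof}
On an abelian fiber $T_1=0$, and $T_2=T_3=t$ is ample. On a $\PP^1$-bundle, the $\CC^*$-action degenerates any curve to a sum of rulings and of curves in the two sections. On a section the $T_j$ are given by $x^2,y^2,(x+y)^2$, so they are nef. On a ruling in $D'$, the toric relation $(x_1+x_2)^2+(x_1-x_2)^2=2x_1^2+2x_2^2$ shows that the degrees of $(D_1,D',D'')$ are a positive multiple of $(-1,-1,1)$. Those of $(T_1,T_2,T_3)$ are then a positive multiple of $(0,0,2)$. The case of $D''$ is the same.

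It follows that $T_j':=T_j+\epsilon H+aL$ is ample on $D_1\cap U_2$ for some $a=a(\epsilon)\ge13$. We may assume $Z\subset D_1$ and $Z\not\subset D'$. Since $T_2'-H=D'+\epsilon H+(a-13)L$, we get $\sum_j T_j'^f. Z\ge T_2'^f. Z\ge H^f. Z$. As in~\eqref{eq:dom}, for $\epsilon\le1$ we have
$$|(T_j'^f-T_j^f). Z|\le C\epsilon\, H^f. Z+C'_\epsilon\, LH^{f-1}. Z,$$
with $C$ independent of $\epsilon$. Rescaling $\epsilon$ gives the claim.
\end{proof}

\section{Extremal cycles on $\oa[1]\times\Perf$}\label{sec:product}
For a nef divisor $F$, let $\Exc(F)$ be the union of the subvarieties $Z$ of positive dimension with $F^{\dim Z}. Z=0$. We have $\Exc(L)=D$ for $g\ge2$. For $M$ we quote the following result, whose genus three case is used in~\cite{GH}.

\begin{thm}[Shepherd-Barron {\cite[Thm.~1.1]{SB16}}]\label{thm:sb}
On $\Perf[g+1]$ one has $\Exc(M)=N(\oa[1]\times\Perf)$.
\end{thm}

The next lemma is a pseudoeffective form of an argument in~\cite{CC15}; see~\cite{FL} for more general statements.

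\begin{lm}\label{lm:exc}
Let $F$ be a nef $\QQ$-Cartier divisor on $\Perf$. A class $\alpha\in\oE_k(\Perf)$ with $F^k.\alpha=0$ is a limit of effective cycles supported on $\Exc(F)$.
\end{lm}
\begin{proof}
By Nakamaye's theorem, in the form of~\cite[Thm.~1.4]{Bir}, $\Exc(F)$ is the augmented base locus of $F$. So there is an $\epsilon>0$ such that for each subvariety $Z\not\subset\Exc(F)$ the class $F-\epsilon H$ is represented by an effective $\QQ$-Cartier divisor not containing $Z$. Then $F^{i+1}H^{k-i-1}. Z\ge\epsilon F^iH^{k-i}. Z$ for all $i<k$, and $F^k. Z\ge\epsilon^kH^k. Z$. In a sequence of effective cycles converging to $\alpha$, the components outside $\Exc(F)$ thus have total degree tending to zero.
\end{proof}

\begin{prop}\label{prop:product}
Let $g\ge3$ and $a\ge1$.
\begin{enumerate}
\item[(a)] $\Sigma^a$ maps $\Eff_k(\Perf)$ onto the face of $\Eff_{k+a}(\Perf[g+a])$ on which $L^iM^{k+a-i}$ vanishes for $0\le i<a$. The same holds for the pseudoeffective cones.
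\item[(b)] Every tautological number of $\alpha$ equals a tautological number of $\Sigma^a\alpha$, chosen independently of $\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L_1$ be the Hodge class of $\oa[1]$. We have $N^*\lambda_i=\lambda_i+L_1\lambda_{i-1}$, $N^*M=M$, and $N^*p_l=p_l$ for $l\ge2$. Let $\partial$ be the derivation of the polynomial ring in these classes which sends $\lambda_i$ to $\lambda_{i-1}$ and kills $M$ and the $p_l$ with $l\ge2$. Up to a fixed positive factor,
\begin{equation}\label{eq:partial}
\xi.\Sigma\alpha=(\partial\xi).\alpha .
\end{equation}
Part (b) follows from the identity
$$\lambda_i\xi=\partial\Big(\sum_{s\ge0}(-1)^s\lambda_{i+1+s}\,\partial^s\xi\Big)\qquad(i\ge0).$$

Classes in the image of $\Sigma^a$ clearly lie on the face in (a). For the converse, \eqref{eq:partial} reduces us to $a=1$. We prove this case for all $g\ge0$ by induction, the case $g=0$ being trivial. Let $\beta$ be pseudoeffective with $M^{k+1}.\beta=0$. The map $N$ is finite, so Theorem~\ref{thm:sb} and Lemma~\ref{lm:exc} give $\beta=N_*\gamma$ with $\gamma$ pseudoeffective. Degenerating cycles by the $\CC^*$-action on $\oa[1]=\PP^1$, we can write
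$$\gamma=[\oa[1]]\times\alpha'+[\mathrm{pt}]\times\alpha''$$
with $\alpha'$ and $\alpha''$ pseudoeffective. Then $M^{k+1}.\alpha''=0$, so $\alpha''=\Sigma\alpha'''$ by induction. Interchanging the two elliptic factors gives $\beta=\Sigma\big(\alpha'+N_*([\mathrm{pt}]\times\alpha''')\big)$. If $\beta$ is effective, then so are all the classes in this argument.
\end{proof}

\section{The geometry of the strata $\sigma_1$ and $\sigma_{K3}$}\label{sec:zero}
In this section and the next we fix $h\ge2$, and integers $r,c$ such that
$$r=1\ \text{ and }\ 1\le c\le h-1,\qquad\text{or}\qquad r=2\ \text{ and }\ c=h-1 .$$
We put
$$g:=h+r,\qquad n:=n_h,\qquad f:=rh-c,\qquad k:=n+f.$$
For $r=1$ this gives all $k$ with $n_{g-1}<k\le n_g-2$. For $r=2$ it gives $k=n_{g-1}$, with $g\ge4$.

Let $W\subset\Perf(4)$ be the standard component of the open stratum of $\sigma_1=\langle x_1^2\rangle$ if $r=1$, and of $\sigma_{K3}$ if $r=2$. It is an abelian scheme $\varpi:W\to\calA_h(4)$, uniformized by $\HH_h\times(\CC^h)^r$. The stabilizer $G\subset\op{GL}_r(\ZZ)$ of the cone acts on $W$, and induces all permutations of the divisors $D_j$ containing $W$. For a cycle $Y$ on $W$ we write $[Y]$ for the class in $\Perf$ of its closure.

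Writing $z=\tau a+b$ with $a,b$ real identifies the pullback of $W$ to $\HH_h$ with $\HH_h\times\TT$, where $\TT=(\RR^{2h}/4\ZZ^{2h})^r$. We call the two directions {\em horizontal} and {\em vertical}; both are complex subbundles of the tangent bundle. A quadratic form in $r$ variables is the index of a line bundle of Jacobi forms of weight zero. The curvature of its standard metric is a constant $2$-form on $\TT$, its {\em Betti form}. By Weyl's theorem on invariants, the Betti forms generate the algebra of constant $\Sp_{2h}(\RR)$-invariant forms on $\TT$. A positive semidefinite index of rank $s$ has a semipositive Betti form of rank $sh$.

The classes $-D_j|_W$ have index $x^2$ if $r=1$, and the indices~\eqref{eq:indices} if $r=2$. Let $\theta$ be the Betti form of $t$, and $\vartheta$ that of the index $x^2$. The kernel of $\theta$ is the horizontal subbundle. Let $\omega$ be a Fubini--Study form in the class $L$ on $\Sat[h](4)$. Let $\omega_H$ be a Fubini--Study form in the class $H$ on $\Perf(4)$, averaged over the deck group. A polynomial $\xi$ in $L$ and the $p_l$ then defines a form on $W$, using $\omega$ and the Betti forms. We set
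$$I:=\int_W\vartheta^c\,\omega_H^k,\qquad \hgt(\alpha):=L^{n-1}t^{f+1}.\alpha .$$
The form $\omega^{n-1}$ is an average of curves, almost all of which are complete in $\calA_h(4)$ because $h\ge2$. So for an effective $k$-cycle $Y$ on $W$ we have
\begin{equation}\label{eq:height}
\hgt([Y])=\int_Y\omega^{n-1}\theta^{f+1}\ge0 .
\end{equation}
Finally, let $\calV$ be the affine space of algebraic classes $\alpha\in H_{2k}(\Perf,\RR)$ such that
\begin{equation}\label{eq:V}
L^n\xi.\alpha=\int_W\omega^n\,\xi\,\vartheta^c
\end{equation}
for all polynomials $\xi$ of degree $f$ in $L$ and the $p_l$. These are conditions on tautological numbers. They imply $L^iH^{k-i}.\alpha=0$ for $i>n$.

We need a fact that follows from simultaneous diagonalization. If $a$ and $b$ are semipositive $(1,1)$-forms on a $k$-dimensional vector space, and $a+b$ is definite, then
\begin{equation}\label{eq:rank}
a^ib^{k-i}>0\quad\Longleftrightarrow\quad i\le\op{rk}a\ \text{ and }\ k-i\le\op{rk}b .
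\end{equation}

\begin{lm}\label{lm:current}
Let $S$ be a weak limit of effective cycles of codimension $c$ on $W$, with $S\wedge\omega^{n-1}\theta^{f+1}=0$. Then $S=S_0+S_1$, where $S_0$ is a positive constant $\Sp_{2h}(\RR)$-invariant form on $\TT$, and $S_1$ is a positive current with $S_1\wedge\omega^{n-1}=0$.
\end{lm}
\begin{proof}
Along a subsequence, the tangent planes of the cycles, weighted by volume, converge to a positive measure on the bundle of complex $k$-planes. This measure represents $S$, and $\omega^{n-1}\theta^{f+1}$ vanishes on its support. By~\eqref{eq:rank}, on each plane in the support either $\op{rk}\theta\le f$ or $\op{rk}\omega\le n-2$. In the first case the plane contains the horizontal space, so the two cases exclude each other. Let $S=S_0+S_1$ be the corresponding decomposition.

The current $S_0$ vanishes on test forms of horizontal degree less than $2n$, and $S_1$ vanishes on those of horizontal degree more than $2n-4$. If a test form $\phi$ has horizontal degree at most $2n-2$, then $S_0(d\phi)=0$. If it has larger horizontal degree, then $S_0(d\phi)=-S_1(d\phi)=0$. Thus $S_0$ is closed. As it involves only vertical differentials, its pullback to $\HH_h\times\TT$ comes from a closed current on $\TT$.

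Expand this current in a Fourier series $\sum_\chi e^{2\pi i\chi}s_\chi$, with $s_\chi\in\bigwedge^{2c}(\CC^{2h}\otimes\CC^r)$. It has type $(c,c)$ for the complex structure $J_\tau$ of every $\tau\in\HH_h$. The $J_\tau$ span the Lie algebra of $\Sp_{2h}(\RR)$, so each $s_\chi$ is invariant. Closedness gives $d\chi\wedge s_\chi=0$. If $\chi\ne0$, the space $\{v: v\wedge s_\chi=0\}$ is therefore a nonzero subrepresentation, and has dimension at least $2h$. For a nonzero $2c$-form this dimension is at most $2c<2h$. Hence $s_\chi=0$ for all $\chi\ne0$.
\end{proof}

\begin{prop}\label{prop:zero}
Let $\alpha\in\calV$ be pseudoeffective. Then $\hgt(\alpha)\ge0$. If $\hgt(\alpha)=0$, then $H^k.\alpha\ge I$, and $\alpha$ is not effective.
\end{prop}
\begin{proof}
Since $L^k.\alpha=0$, Lemma~\ref{lm:exc} writes $\alpha$ as a limit of effective cycles in $D$. We decompose them as $[Y_i]+R_i$. Here $Y_i$ is an effective $G$-invariant cycle on $W$, and no component of $R_i$ has its generic point in the image of $W$. We may assume $[Y_i]\to\alpha'$ and $R_i\to\alpha''$. As $L$ is nef, $L^jH^{k-j}$ vanishes on both limits for $j>n$.

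We claim that $L^nH^f.\alpha''=0$. If $r=1$, this holds because $R_i\subset\beta_2$. If $r=2$, put $\xi:=\sum T_j^f$. Here $f=h+1$ and the Betti forms of the $T_j$ have rank $h$, so $\xi$ is the zero form on $W$. Hence $L^n\xi$ vanishes on $\alpha$ and $\alpha'$, and so on $\alpha''$. Cutting $R_i$ with $n$ general divisors from $\Sat$ gives a cycle with no component in $\sigma_{K3}$. Lemma~\ref{lm:T} then yields $0\ge(1-\epsilon)L^nH^f.\alpha''$ in the limit, which proves the claim.

By~\eqref{eq:dom} the claim implies $\alpha'\in\calV$. It also gives $\hgt(\alpha'')=L^{n-1}H^{f+1}.\alpha''\ge0$, while $\hgt(\alpha')\ge0$ by~\eqref{eq:height}. This proves the first assertion.

Now let $\hgt(\alpha)=0$, so that $\hgt(\alpha')=0$. The $Y_i$ have bounded mass, and we may assume that they converge weakly to a current $S$. By~\eqref{eq:height}, Lemma~\ref{lm:current} applies to $S$. Let $\xi$ be a polynomial of degree $f$ in the $p_l$. Then $\varpi_*(Y_i\wedge\xi)$ is the constant function $L^n\xi.[Y_i]/\int\omega^n$. Since $\varpi$ is proper we can pass to the limit, and~\eqref{eq:V} gives
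$$\int_\TT S_0\wedge\xi=\int_\TT\vartheta^c\wedge\xi .$$
These $\xi$ give all constant forms of degree $2f$ invariant under the reductive group $\Sp_{2h}(\RR)\times G$, and $S_0$ is invariant under this group. So $S_0$ is the $G$-average of $\vartheta^c$. Therefore
$$H^k.\alpha\ \ge\ \lim_i\int_{Y_i}\omega_H^k\ \ge\ \int_WS\wedge\omega_H^k\ \ge\ \int_WS_0\wedge\omega_H^k=I .$$
If $\alpha$ were effective, we could take a constant sequence. Then $S$ would be supported on a proper subvariety, and could not dominate the nonzero smooth form $S_0$.
\end{proof}

\section{The classes of cycles of small height}\label{sec:small}
We keep the notation of Section~\ref{sec:zero}, and write $e(x):=e^{2\pi ix}$. Our cycles will be cut out by Jacobi forms on $\HH_h\times\CC^h$ for the full modular group.

\begin{lm}\label{lm:jacobi}
There is a weight $w>0$, depending only on $h$, with the following property. For every $\nu$ and all $m\gg\nu$ there is a nonzero Jacobi cusp form $\varphi$ of weight $w$ and index $m$ whose Fourier expansion is divisible by $e(\tau_{11})^\nu$.
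\end{lm}
\begin{proof}
Consider Jacobi forms of degree $d$, weight $w$ and positive definite $s\times s$ index $\calM$. The theta expansion identifies them with vector valued modular forms of weight $\kappa=w-s/2$. The values lie in a unitary representation of the metaplectic group, with finite image and of dimension $(\det2\calM)^d$; see~\cite[\S3]{Zie}. We need two estimates that are uniform in the representation. Fix $\tau_0\in\HH_d$ with stabilizer $\pm1$.

First, a nonzero scalar modular form of level one vanishes at $\tau_0$ to order at most $C$ times its weight, where $C$ depends only on $d$ and $\tau_0$. Suppose that all components of a vector valued form vanish at $\tau_0$ to order more than $C\kappa$. The translates of a component are linear combinations of components. So the norm to level one of the square of a component violates this bound, and the form is zero. Thus the space of Jacobi forms has dimension at most $C_{d,w}(\det2\calM)^d$.

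Second, take $d=h$, $\calM=m$, and an even weight. For an even vector $v$ let $P_v$ be the Poincar\'e series of $v\det(\tau-\overline{\tau}_0)^{-\kappa}$, which converges absolutely for $\kappa>2h$. At $\tau_0$, the norm of the term of $\gamma\in\Sp_{2h}(\ZZ)/\pm1$ is $\delta(\gamma)^\kappa$ times that of the identity, where
$$\delta(\gamma)=\frac{(\det\op{Im}\gamma\tau_0\cdot\det\op{Im}\tau_0)^{1/2}}{|\det((\gamma\tau_0-\overline\tau_0)/2i)|}<1\qquad\text{for }\gamma\ne1 .$$
Choose the weight so large that $\sum_{\gamma\ne1}\delta(\gamma)^\kappa<1$. Then $v\mapsto P_v(\tau_0)$ is injective, for every $m$. We multiply by a fixed scalar cusp form. This gives a weight $w$ for which the Jacobi cusp forms of index $m$ form a space of dimension at least $(2m)^h/2$.

The coefficient of $e(a\tau_{11}+bz_1)$ in such a form vanishes unless $b^2<4am$. It is then a Jacobi form of degree $h-1$, weight $w$ and index $\left(\begin{smallmatrix}a&b/2\\ b/2&m\end{smallmatrix}\right)$. By the first estimate, the vanishing of all coefficients with $a<\nu$ imposes at most
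$$C_{h-1,w}\,\nu\,(4\sqrt{\nu m}+1)(4\nu m)^{h-1}=O_\nu(m^{h-1/2})$$
linear conditions. For large $m$ this is less than $(2m)^h/2$.
\end{proof}

To reach codimension $c$ we intersect with divisors of height tending to zero. Let $X\subset\Perf[h+1](4)$ be the standard component of the stratum $\sigma_1$, and $q:W\to X$ the projection to the first factor; for $r=1$ it is the identity. Let $\eta$ be a Fubini--Study form in the class $H$ on $\Perf[h+1](4)$. With $[i]$ denoting multiplication by $i$ on $X$, put
$$\eta_i:=i^{-2}q^*[i]^*\eta .$$

Choose a smooth projective compactification $\overline W$ of $W$ that maps to $\Perf(4)$, to $\Perf[h+1](4)$ and to $\Sat[h](4)$. We may assume that the ideal of the boundary of $\Sat[h](4)$ pulls back to the ideal of a divisor $B$, whose support is then $\overline W\setminus W$. Let $F_j$ be modular forms of one weight generating this ideal, and put $\rho:=-\log\sum\|F_j\|^2$, using the Fubini--Study metric. We scale the $F_j$ so that $\rho\ge1$, and normalize $dd^c$ so that $dd^c\log|z|^2=[z=0]$. Then $dd^c\rho|_W$ extends to a smooth form $\omega_B$ in the class $B$. Fix a K\"ahler form $\Omega$ on $\overline W$ dominating $\pm\omega_B$, $\omega$, $\omega_H$ and $\eta_1$. Let $\Delta\subset\overline W$ be the boundary divisor reached by letting $\op{Im}\tau_{11}\to\infty$ while all other coordinates on $\HH_h\times(\CC^h)^r$ stay fixed.

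\begin{lm}\label{lm:mass}
The following holds.
\begin{enumerate}
\item[(a)] On $W$ we have $\eta_i=\vartheta+i^{-2}(13\,\omega+dd^cu_i)$, where $|u_i|\le C\rho$ with $C$ independent of $i$.
\item[(b)] We have $\limsup_i\int_W\eta_i^c\,\omega_H^k\le I<\infty$, and the integrals $\int_W\eta_i^{c-1}\Omega^{k+1}$ are bounded.
\item[(c)] The integrals $\int_\Delta\eta_i^{c-1}\omega_H^k$ are bounded below by a positive constant.
\end{enumerate}
\end{lm}
\begin{proof}
(a) The bundle $H|_X=t+13L$ has one metric with curvature $\eta$, and another with curvature $\vartheta+13\omega$. Let $e^{-u}$ be the ratio of the squared norms, so that $\eta=\vartheta+13\omega+dd^cu$. The algebraic isomorphism $[2]^*t\cong4t$ is an isometry for the standard metric. Hence $u\circ[2]-4u$ is the logarithm of the norm of a nowhere vanishing algebraic section on $X$, for a metric that extends smoothly to some compactification. So it is $O(\rho)$. The function $\rho$ is constant on the compact fibers. Taking suprema over a fiber gives $4\sup|u|\le\sup|u|+O(\rho)$, so $u=O(\rho)$. Now put $u_i:=u\circ[i]\circ q$.

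(b) We use the usual comparison principle. Let $a,b$ be closed semipositive $(1,1)$-forms on $W$ with $b-a=dd^cv$, where $v\to+\infty$ at infinity. Then $\int a\wedge\Psi\le\int b\wedge\Psi$ for any product $\Psi$ of closed semipositive $(1,1)$-forms. To see this, take a smooth convex function $\chi$ that is constant below $R$ and is the identity above $R+1$. The form $a+dd^c\chi(v)$ is semipositive, equals $a$ on $\{v<R\}$, and differs from $b$ by $dd^c$ of a function with compact support. Apply Stokes' theorem and let $R\to\infty$. By iteration, $\int a^j\wedge\Psi\le\int b^j\wedge\Psi$.

Put $C':=C+1$. First take $v=C'\rho+u_1$, with
$$a=\vartheta+13\omega+C'\Omega,\qquad b=\eta_1+C'(\Omega+\omega_B).$$
Since $b$ is smooth on $\overline W$, all the integrals $\int_W\vartheta^j\Omega^{k+c-j}$ are finite. Next take $v=i^{-2}(C'\rho-u_i)$, with
$$a=\eta_i+i^{-2}C'\Omega,\qquad b=\vartheta+i^{-2}\big(13\omega+C'(\Omega+\omega_B)\big).$$
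This gives $\int\eta_i^j\wedge\Psi\le\int(\vartheta+C''i^{-2}\Omega)^j\wedge\Psi$, and (b) follows.

(c) Let $\delta$ be the boundary divisor of $X$ defined like $\Delta$. Its open stratum is a $\CC^*$-bundle over $X'\times_{\calA_{h-1}(4)}X'$, where $X'$ is the universal family in genus $h-1$. The maps $q$ and $[i]$ extend to the open strata of $\Delta$ and $\delta$. The map $\delta\to X'$ given by $(z_2,\dots,z_h)$ commutes with $[i]$. Let $\vartheta'$ be the pullback under this map of the Betti form of $X'$.

Fix a compact set $K\subset\calA_{h-1}(4)$ with nonempty interior. Over $K$ the closure of $\delta$ is a compact $\PP^1$-bundle, on which $\eta$ is positive definite. So $\eta\ge\gamma\vartheta'$ there, for some $\gamma>0$. As $[i]^*\vartheta'=i^2\vartheta'$, we get $\eta_i\ge\gamma\,q^*\vartheta'$ on the open stratum of $\Delta$ over $K$, for all $i$. Since $q^*\vartheta'$ has rank $h-1\ge c-1$, the claim follows.
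\end{proof}

\begin{prop}\label{prop:small}
For every $R>0$ there is a pseudoeffective class $\alpha\in\calV$ with
$$0<\hgt(\alpha)<1/R\qquad\text{and}\qquad H^k.\alpha<I-R\,\hgt(\alpha).$$
\end{prop}
\begin{proof}
Take $\varphi$ as in Lemma~\ref{lm:jacobi}, and let $E$ be the divisor of $q^*\varphi$ on $W$. Let $\|\varphi\|$ be the norm for the standard metric on $mt$ and the Fubini--Study metric on $wL$. A cusp form has bounded Petersson norm, and the Hodge metric on $L$ dominates a multiple of the Fubini--Study metric. So $\|\varphi\|$ is bounded. Near a general point of $\Delta$ we have $\|\varphi\|=O(|e(\tau_{11})|^\nu)$.

Let $\overline W_i\to\overline W$ be a smooth projective modification, trivial over $W$, on which $[i]\circ q$ extends to a morphism to $\Perf[h+1](4)$. There $\eta_i$ is a smooth form representing a semiample class $H_i$. We regard $\varphi$ as a section on $W$ of $mH_i+(w-13m/i^2)L$. For the smooth metric on this bundle its squared norm is $\|\varphi\|^2\exp(-mu_i/i^2)$. By Lemma~\ref{lm:mass}(a) the section is meromorphic on $\overline W_i$, and its divisor $\overline E+V_i$ satisfies
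\begin{equation}\label{eq:Vi}
V_i\ \ge\ \nu\Delta-Cm\,i^{-2}B .
\end{equation}
Here $\Delta$ is the strict transform and $B$ the total transform.

Let $\alpha_i$ be the pushforward to $\Perf$ of the effective class $\frac1m\overline E. H_i^{c-1}$. On $W$ this class is represented by $(\vartheta+\frac wm\omega)(\vartheta+\frac{13}{i^2}\omega)^{c-1}$. Restricting to a fiber shows $\alpha_i\in\calV$. Restricting to the family over a complete curve, and using $\vartheta^c\theta^{f+1}=0$, shows
$$\hgt(\alpha_i)=c_1\Big(\frac wm+\frac{13(c-1)}{i^2}\Big),\qquad c_1:=\int_W\omega^n\vartheta^{c-1}\theta^{f+1}>0 .$$
Intersecting~\eqref{eq:Vi} with the product of nef classes $H_i^{c-1}H^k$ gives
$$H^k.\alpha_i\ \le\ \Big(H_i+\frac wmL+\frac C{i^2}B-\frac\nu m\Delta\Big). H_i^{c-1}H^k .$$
By Lemma~\ref{lm:mass}(b) and (c), a subsequence of the $\alpha_i$ converges to a class $\alpha\in\calV$ with
$$\hgt(\alpha)=\frac{c_1w}m,\qquad H^k.\alpha\le I+\frac{c_2w-c_3\nu}m .$$
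The positive constants $c_1,c_2,c_3,w$ do not depend on $\nu$ or $m$. Choose $\nu$ with $c_3\nu>(c_2+Rc_1)w$, and then choose $m$ large.
\end{proof}

\section{The $\lambda$-classes on six-dimensional subvarieties}\label{sec:lambda}
For a strict partition $\mu$ let $Q_\mu$ be Schur's $Q$-function, written as a polynomial in the $Q_{(i)}$ and evaluated at $Q_{(i)}=\lambda_i$. On the Lagrangian Grassmannian these polynomials give the Schubert classes. On the orthogonal Grassmannian they give positive multiples of them~\cite{Pra}. We recall from~\cite[III.8]{Mac} that
\begin{equation}\label{eq:coproduct}
Q_\kappa(\EE'\oplus\EE'')=\sum f^\kappa_{\mu\nu}\,Q_\mu(\EE')\,Q_\nu(\EE''),\qquad\text{where }\ P_\mu P_\nu=\sum f^\kappa_{\mu\nu}P_\kappa,\quad f^\kappa_{\mu\nu}\ge0 .
\end{equation}
By Pieri's rule, a $P_\kappa$ of the right degree occurs in $P_\mu P_{(j)}$ if and only if $\kappa_1\ge\mu_1\ge\kappa_2\ge\mu_2\ge\cdots$. In particular $L^k$ is a positive combination of all $Q_\mu$ with $|\mu|=k$.

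Let $\calD$ be a Hermitian symmetric domain with compact dual $\check\calD$. Evaluation at a base point identifies invariant forms on $\calD$ with $H^*(\check\calD)$. The form of a subvariety $Y\subset\check\calD$ is the average of its translates under the compact group. At a point it is an average of the conormal forms of the translates through that point. So it is nonnegative on complex planes, and positive on a plane transverse to one of these translates. For $\calD\subset\HH_g$, the Chern forms of $\EE$ correspond to the Chern classes of the dual $\check\EE$ of the tautological bundle on $\check\calD$.

The Hodge metric is good in the sense of Mumford~\cite{Mum}, so its Chern forms compute intersection numbers with subvarieties meeting $\calA_g$. For a subvariety in the boundary the torus part does not contribute. Its $\lambda$-numbers are zero if it is contracted by $\pi$, and otherwise a positive multiple of those of its image in some $\calA_{g'}$. Hence every $Q_\mu$ is nonnegative on effective cycles of $\Perf$.

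\begin{thm}[Mok--Pila--Tsimerman {\cite[Thm.~1.1]{MPT}}]\label{thm:as}
Let $X=\Gamma\backslash\calD$ be a connected Shimura variety, $Z\subset X$ a subvariety with preimage $\widetilde Z\subset\calD$, and $Y\subset\check\calD$ a subvariety. Any irreducible component of $Y\cap\widetilde Z$ of dimension greater than $\dim Y+\dim Z-\dim X$ maps into a proper weakly special subvariety of $X$.
\end{thm}

\begin{lm}\label{lm:positive}
Suppose that the adjoint group of $X$ is $\QQ$-simple, and that $Z$ lies in no proper special subvariety. Then the form of every Schubert variety $Y\subset\check\calD$ of codimension $\dim Z$ has positive integral over $Z$.
\end{lm}
\begin{proof}
Let $z$ be a Hodge generic smooth point of $\widetilde Z$. By simplicity, the only proper weakly special subvariety through its image is a point. Translate $Y$ so that it contains $z$. By Theorem~\ref{thm:as}, $z$ is isolated in $Y\cap\widetilde Z$. So all nearby translates of $Y$ under the complex group meet $\widetilde Z$, and a general one does so transversally. The form is positive on the tangent space of $\widetilde Z$ at such a point of intersection.
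\end{proof}

\begin{lm}\label{lm:list}
Let $\calD\subset\HH_g$ be an irreducible totally geodesic Hermitian subdomain of dimension $d\ge5$. Then one of the following holds on $\check\calD$:
\begin{enumerate}
\item[(i)] $Q_d\ne0$;
\item[(ii)] $Q_{321}\ne0$;
\item[(iii)] $d=5$ and $Q_{32}\ne0$;
\item[(iv)] $\check\calD=\Gr(2,b+2)$ with $b\ge3$, and $\check\EE$ is the sum of $\mathcal S^\vee$, $\mathcal Q$ and a trivial bundle.
\end{enumerate}
Here $\mathcal S$ and $\mathcal Q$ are the tautological subbundle and quotient bundle.
\end{lm}
\begin{proof}
By Satake~\cite{Sat}, $\check\calD$ is an ordinary, Lagrangian or orthogonal Grassmannian, or a quadric. The nontrivial constituents of $\CC^{2g}$ are exterior powers for $\PP^d$, spin representations for quadrics, and otherwise the standard representation or its dual.

A Lagrangian Grassmannian of dimension at least five contains $\op{LG}(3,6)$, and so does $\Gr(a,a+b)$ for $a,b\ge3$. An orthogonal Grassmannian or a quadric of dimension at least six contains the six-dimensional quadric $\op{OG}(4,8)$. In each case $\check\EE$ restricts to a sum of trivial bundles and at least one dual tautological bundle (of either family, for the quadric). So (ii) holds by~\eqref{eq:coproduct}. The five-dimensional quadric is a hyperplane section of $\op{OG}(4,8)$, which gives (iii). On $\Gr(2,b+2)$ either (iv) holds or $\check\EE$ has a summand $\mathcal Q^{\oplus2}$, which gives (i).

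It remains to treat $\PP^d$. By Mumford's relation $Q_d$ is also the top Segre class. So it is nonzero if the natural map from the projectivized tautological bundle to $\PP^{2g-1}$ is generically finite. This means that a general vector in a fiber of the tautological bundle is killed by no nonzero tangent vector $v$. That is clear if the standard representation occurs. Otherwise some $\bigwedge^j\CC^{d+1}$ with $2\le j\le d-1$ occurs, and so does its dual. On $\bigwedge^j\CC^{d+1}$ the rank of $v$ is $\binom{d-1}{j-1}$. Hence on $\CC^{2g}$ it is at least $\min\big(2(d-1),\binom{d-1}2\big)\ge d$. The kernels of the $v\in\PP^{d-1}$ thus have codimension at least $d$ in the fiber, and cannot cover it.
\end{proof}

In case (iv) we have $c(\check\EE)=\prod_{i=1,2}(1+x_i)/(1-x_i)$, so the $Q_\mu$ are $Q$-functions in two variables. In terms of the Schubert classes $s_\mu$ of the Grassmannian, $Q_{321}=0$ and
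\begin{equation}\label{eq:gr}
Q_{32}=4s_{32},\quad Q_6=2(s_6+s_{51}),\quad Q_{51}=4(s_{51}+s_{42}),\quad Q_{42}=4(s_{42}+s_{33}).
\end{equation}

\begin{prop}\label{prop:six}
Let $Z\subset\calA_g$ be an irreducible subvariety.
\begin{enumerate}
\item[(a)] If $\dim Z=5$, then $(Q_5+Q_{32}). Z>0$.
\item[(b)] If $\dim Z=6$ and $Q_6. Z=Q_{321}. Z=0$, then $Q_{42}. Z>Q_{51}. Z$.
\item[(c)] If $g=4$, $\dim Z=6$ and $\lambda_4L^2. Z=0$, then $Z$ is the image of an $\Sp_8(\QQ)$-translate of $\{\tau_0\}\times\HH_3$, for some $\tau_0\in\HH_1$.
\end{enumerate}
\end{prop}
\begin{proof}
A finite cover of the smallest special subvariety containing $Z$ is a product of Shimura varieties with $\QQ$-simple groups. Discard the factors to which $Z$ projects as a point, and let $\calD$ be the symmetric domain of the rest. By Lemma~\ref{lm:positive}, the projection of $\widetilde Z$ to each irreducible factor of $\calD$ is nonconstant.

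For a nontrivial splitting $\calD=\calD'\times\calD''$, the Hodge bundle is an orthogonal sum $\EE'\oplus\EE''$ of pullbacks from the two factors~\cite{Sat}. We say that $(\mu,\nu)$ {\em occurs} if $\int_ZQ_\mu(\EE')Q_\nu(\EE'')>0$. In that case $Q_\kappa. Z>0$ for every $P_\kappa$ in $P_\mu P_\nu$, by~\eqref{eq:coproduct}. Let $d',d''\ge1$ be the generic ranks of the two projections of $\widetilde Z$. By~\eqref{eq:rank}, a pair with $|\mu|=a$ occurs exactly when
\begin{equation}\label{eq:interval}
\dim Z-d''\le a\le d' .
\end{equation}
In particular some pair of nonempty partitions occurs.

(a) Each of $P_4P_1$, $P_{31}P_1$, $P_3P_2$ and $P_{21}P_2$ contains $P_5$ or $P_{32}$. This settles the case of reducible $\calD$. If $\calD$ is irreducible, Lemma~\ref{lm:list} and Pieri's rule show that the effective class $Q_5+Q_{32}$ is nonzero on $\check\calD$, and Lemma~\ref{lm:positive} applies.

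(b) If $\calD$ is irreducible, then $Q_6$ and $Q_{321}$ vanish on $\check\calD$ by Lemma~\ref{lm:positive}. So we are in case (iv), with $s_{51}=0$. By~\eqref{eq:gr} we have $Q_{42}-Q_{51}=4s_{33}\ne0$, and this class is positive on $Z$.

Let $\calD$ be reducible. The products $P_5P_1$, $P_4P_2$, $P_3P_3$ contain $P_6$, and the products $P_{32}P_1$, $P_{31}P_2$, $P_{21}P_3$ contain $P_{321}$. Up to order, the only pairs of nonempty partitions that can occur are thus $(41,1)$ and $(21,21)$. So the interval~\eqref{eq:interval} contains neither $2$ nor $4$. If it is $\{3\}$ for some splitting, then $P_{21}^2=P_{42}$ gives $Q_{42}. Z>0=Q_{51}. Z$.

Otherwise $\min(d',d'')=1$ for every splitting. We show that this is impossible. Suppose first that there are at least two $\QQ$-simple factors, and choose a splitting over $\QQ$, with $d''=1$. A component of a general fiber of the second projection is a five-dimensional subvariety of $\calA_g$. By (a), one of $(5,1)$ and $(32,1)$ occurs, a contradiction. Suppose next that there is one $\QQ$-simple factor. Lemma~\ref{lm:positive} gives $d'=\min(6,\dim\calD')$, and likewise for $d''$. So some factor of $\calD$ is a disc. By simplicity all factors are discs, and there are at least six. Splitting off three of them gives a contradiction.

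(c) The hypothesis gives $Q_\kappa. Z=0$ for $\kappa\ne(3,2,1)$. For nonempty $\mu,\nu$ of total size six, $P_\mu P_\nu$ contains $P_{\mu+\nu}$, and $\mu_1+\nu_1\ge4$. So $\calD$ is irreducible. By Lemma~\ref{lm:positive}, $Q_{321}$ is the only $Q_\kappa$ of degree six that is nonzero on $\check\calD$, and Pieri's rule forces $\dim\calD=6$. In Satake's list, the only irreducible six-dimensional subdomain of $\HH_4$ is the standard $\HH_3$. The corresponding $\QQ$-simple group fixes a rational symplectic plane in $\QQ^8$, which proves the claim.
\end{proof}

\begin{prop}\label{prop:stable}
For every $g\ge6$ there is a class in $\oE_6(\Perf)$ whose $\lambda$-numbers are not those of any effective class.
\end{prop}
\begin{proof}
A unimodular Hermitian $\ZZ[i]$-lattice of signature $(2,4)$ defines an eight-dimensional Shimura variety mapping to $\calA_6$. Its compact dual is $\Gr(2,6)$, with $\check\EE=\mathcal S^\vee\oplus\mathcal Q$. We add a constant factor of dimension $g-6$, and take a smooth projective model $\overline X\to\Perf$ of a level cover.

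The Hodge bundle on $\overline X$ is nef. Hence so is its rank two eigenbundle $\EE_2$, corresponding to $\mathcal S^\vee$. The pushforward $\alpha$ to $\Perf$ of $c_1(\mathcal O_{\PP(\EE_2)}(1))^3$ is therefore pseudoeffective. On $\overline X$ it is the Segre class corresponding to $s_2$. By proportionality its $\lambda$-numbers are a positive multiple of those of $s_2$ on $\Gr(2,6)$. There $s_6=s_{51}=0$ and $s_2s_{33}=0$. So~\eqref{eq:gr} gives
$$Q_6.\alpha=Q_{321}.\alpha=0,\qquad Q_{42}.\alpha=Q_{51}.\alpha>0 .$$
In an effective cycle with these numbers, every component has $Q_6=Q_{321}=0$, and some component is not contracted by $\pi$. Summing Proposition~\ref{prop:six}(b) over the uncontracted components gives $Q_{42}>Q_{51}$, a contradiction.
\end{proof}

\section{Extremal rays of $\Eff_k(\Perf)$}\label{sec:extremal}
Let $\calC_{g,k}\subset\overline\calC_{g,k}$ be the images of $\Eff_k(\Perf)$ and $\oE_k(\Perf)$ under the linear map given by all tautological numbers.

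\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
First let $n_{g-1}\le k\le n_g-2$ and $(g,k)\ne(3,3)$, so that Sections~\ref{sec:zero} and~\ref{sec:small} apply. As $R\to\infty$, the classes of Proposition~\ref{prop:small} accumulate at a pseudoeffective class in $\calV$ of height zero. By Proposition~\ref{prop:zero} no effective class has the same tautological numbers. Thus $\calC_{g,k}\ne\overline\calC_{g,k}$.

Suppose that $\overline\calC_{g,k}$ were polyhedral. Then
$$\Pi:=\{(\hgt(\alpha),\,H^k.\alpha):\ \alpha\in\calV\cap\oE_k(\Perf)\}$$
would be a polyhedron in the quadrant $x,y\ge0$. By Proposition~\ref{prop:zero} it meets the line $x=0$ only where $y\ge I$. Its lower boundary is piecewise linear with finitely many pieces, so $y\ge I-Rx$ on $\Pi$ for some $R>0$. This contradicts Proposition~\ref{prop:small}.

By Proposition~\ref{prop:product}, one linear map sends corresponding faces of $\calC_{g+a,k+a}$ and $\overline\calC_{g+a,k+a}$ onto $\calC_{g,k}$ and $\overline\calC_{g,k}$. So each of the two conclusions passes from $(g,k)$ to $(g+a,k+a)$. In genus $g$ we have just treated the differences $k-g$ in the interval $[n_{g-2}-1,\,n_{g-1}-2]$, except for the value $0$. For $g=3,4,\dots$ these intervals are adjacent. Hence both conclusions hold whenever $1\le k-g\le n_{g-1}-2$, that is, for $g<k\le n_g-2$.

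For $6\le k\le g$, Proposition~\ref{prop:stable} gives $\calC_{g-k+6,6}\ne\overline\calC_{g-k+6,6}$, and so $\calC_{g,k}\ne\overline\calC_{g,k}$. Finally, $\oE_k(\Perf)$ is closed and contains no line, so it is generated by its extremal rays. This gives (1) and (2).
\end{proof}

For part (3) we need two intersection numbers of the torsion loci. Let $J_s(d):=d^s\prod_{p|d}(1-p^{-s})$ be Jordan's totient function. For $\Lambda>0$ put
$$\Phi_\Lambda:=L^3(t^3+\Lambda\,T_1T_2T_3),\qquad
\psi_\Lambda(d):=\frac1{J_6(d)}\Big(\frac{J_4(d)}2-\frac{(7+2\Lambda)J_2(d)}{60}+\frac{J_0(d)}{42}\Big).$$

\begin{lm}\label{lm:torsion}
There are constants $c_0>0$ and $c_\Lambda$, independent of $d$, such that
$$\Phi_\Lambda. O_d=-c_0\,(c_\Lambda+\psi_\Lambda(d))\,L^6. O_d .$$
\end{lm}
\begin{proof}
For sufficiently divisible $\ell$, a point of order $d$ gives a map $\calA_3(\ell)\to D_1\subset\Perf[4](4)$, namely $\tau\mapsto(\tau,z)$ with $z=\tau\mathbf a+\mathbf b$. Because of the factor $L^3$ we may compute on the torus rank one partial compactification of $\calA_3(\ell)$. Its boundary components $\delta_v$ are disjoint and conjugate. We take them with multiplicity $\ell$.

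Move $\delta_v$ to the cusp $\op{Im}\tau_{11}\to\infty$, where $z_1=a\tau_{11}+O(1)$ with $a=a_v\in[0,1)$. Let $\tau_{00}$ be the remaining coordinate of $\HH_4$. The three boundary divisors of the relevant toric chart are defined by
$$e(\tau_{00}-z_1),\qquad e(z_1),\qquad e(\tau_{11}-z_1),$$
the first one being $D_1$. So the other two pull back to $a\delta_v$ and $(1-a)\delta_v$. Along the torsion section, $e(\tau_{00}-{}^t\mathbf a\,\tau\,\mathbf a)$ is invariant up to roots of unity, and trivializes $-D_1$ over $\calA_3(\ell)$ as a $\QQ$-line bundle. Compared with the generator $e(\tau_{00}-z_1)$, it vanishes to order $s:=a(1-a)$ along $\delta_v$.

Hence $t,T_1,T_2,T_3$ pull back to divisors supported on the boundary. Up to the order of the last two, their coefficients along $\delta_v$ are
$$-(1-s),\qquad -1,\qquad -(1-a)^2,\qquad -a^2 .$$
Therefore $\Phi_\Lambda. O_d/L^6. O_d$ is $-c_0$ times the average of $(1-s)^3+\Lambda s^2$ over the cusps $v$. Here $c_0=L^3D^3/L^6>0$ is computed on $\oa$. In terms of Bernoulli polynomials,
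$$(1-s)^3+\Lambda s^2=c_\Lambda+3B_2(a)+(\tfrac72+\Lambda)B_4(a)+B_6(a).$$
Up to sign, the $a_v$ are distributed like the first coordinate of a point of exact order $d$ in $(\QQ/\ZZ)^6$. The sum of $B_j(a)$ over all $d$-torsion points is $d^{6-j}B_j(0)$. By M\"obius inversion the average of $B_j(a_v)$ is $B_j(0)J_{6-j}(d)/J_6(d)$. The values $B_j(0)=\frac16,-\frac1{30},\frac1{42}$ for $j=2,4,6$ give the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
By~\cite{GH}, the tautological classes $L^2$, $LM$, $M^2$ and $\beta_2=(D^2-p_2)/2$ form a basis of $H^4(\oa)$. So Proposition~\ref{prop:product} shows that $\Sigma^{g-3}$ maps $\Eff_2(\oa)$ isomorphically onto a face of $\Eff_{g-1}(\Perf)$. The first assertion now follows from the main theorem of~\cite{GH}.

For the second we construct a chain of faces of $\Eff_6(\Perf[4])$. Let $\mathcal F_1$ be the face $\lambda_4L^2=0$. We claim that it is generated by the subvarieties of $D$. These lie in $\mathcal F_1$, since $\lambda_4$ vanishes on them. By Proposition~\ref{prop:six}(c), any other subvariety in $\mathcal F_1$ is the closure of the image of $\{\tau_0\}\times\calA_3(\ell)$ under a finite map $\calA_1(\ell)\times\calA_3(\ell)\to\calA_4$. This map extends to the product of $\calA_1(\ell)$ with a suitable toroidal compactification of $\calA_3(\ell)$. So the class does not depend on $\tau_0$. Letting $\tau_0$ tend to a cusp gives a homologous effective cycle in $D$, which proves the claim.

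On $D$, the classes $L^5$ and $L^4$ are represented by the families over complete curves and surfaces in $\calA_3$, where $t$ is nef. So $L^5t=L^4t^2=0$ defines a face $\mathcal F_2$ of $\mathcal F_1$, which contains all $O_d$. Let $Z\subset D$ be a subvariety in $\mathcal F_2$. Since $t$ is $\pi$-ample, $\dim\pi(Z)$ is neither $4$ nor $5$. If it is $6$, the Betti form vanishes on $Z$ by~\eqref{eq:height}. Then $Z$ is horizontal, and comes from a finite orbit of $\Sp_6(\ZZ)$ on $\RR^6/\ZZ^6$. So $Z=O_d$ for some $d$. Thus $\mathcal F_2$ is generated by the $O_d$ and by subvarieties with $\dim\pi(Z)\le3$. On the latter $L^6=0$, and $\Phi_\Lambda\ge0$ by Lemma~\ref{lm:T}.

The ratios $J_4/J_6$ and $J_2/J_6$ are comparable to $d^{-2}$ and $d^{-4}$. So for fixed $\Lambda$ the numbers $\psi_\Lambda(d)$ tend to zero, and are positive for large $d$. Their maximum $\psi^*$ is therefore positive, and is attained on a finite set $A_\Lambda$. By Lemma~\ref{lm:torsion}, the class $\Phi_\Lambda+c_0(c_\Lambda+\psi^*)L^6$ is nonnegative on $\mathcal F_2$. It cuts out a face $\mathcal F_3$, generated by the $O_d$ with $d\in A_\Lambda$ and by some subvarieties with $L^6=0$. Let $b$ be the minimum of $H^6. O_d/L^6. O_d$ over $A_\Lambda$. Then $H^6-bL^6$ cuts out a nonzero face $\mathcal F_4$ of $\mathcal F_3$, generated by finitely many $O_d$ with $d\in A_\Lambda$.

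All these faces are defined by tautological numbers. By Proposition~\ref{prop:product}, $\Sigma^{g-4}\mathcal F_4$ is a nonzero, finitely generated face of $\Eff_{g+2}(\Perf)$. So $\Sigma^{g-4}O_d$ is extremal effective for some $d\in A_\Lambda$. For fixed $d$ we have $\psi_\Lambda(d)<0$ when $\Lambda$ is large, and $\psi_\Lambda(d)$ depends only on the ray of $\Sigma^{g-4}O_d$. Letting $\Lambda\to\infty$ therefore gives infinitely many distinct rays.
\end{proof}

\section{Further questions and directions}\label{sec:further}
\begin{rem}[The remaining dimensions]\label{rem:open}
It is natural to ask whether $\oE_k(\Perf)$ fails to be polyhedral for every $k$ with $3\le k\le n_g-2$. We have not proved this. For $6\le k\le g$ we know only that the effective cone is not closed. For $k=3,4,5$ and $g\ge k$ we do not know whether it is finitely generated. The case $k=2$ is the subject of the conjecture in~\cite{GH}, which we do not address.

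The first case out of our reach is that of threefolds in $\oa$. There the construction of Section~\ref{sec:zero} would need $c=h$. Lemma~\ref{lm:current} is false in that codimension, because torsion sections have height zero.
\end{rem}

\begin{rem}[Numerical equivalence]
Like~\cite{GH}, we have worked in homology. In parts (1) and (2) the classes $p_l$ with $l\ge2$ are needed only for $r=2$, that is, when $k-g+1$ is one of the triangular numbers $3,6,10,\dots$. In all other cases the proofs use only $D$ and the $\lambda$-classes, and so they apply equally to cycles modulo numerical equivalence.
\end{rem}

\begin{rem}[Extremal versus extremal effective]
By part (2), extremal rays and extremal effective rays really are different notions on $\Perf$. Our proof of part (1) does not identify the infinitely many extremal rays. We also have not determined exactly which $O_d$ are extremal effective, or whether they span extremal rays of the pseudoeffective cone.
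\end{rem}

\begin{thebibliography}{CGHX21}

\bibitem[Bir17]{Bir}
C.~Birkar.
\newblock The augmented base locus of real divisors over arbitrary fields.
\newblock {\em Math. Ann.}, 368:905--921, 2017.

\bibitem[BBHJ22]{BBHJ}
A.~M. Botero, J.~I. Burgos~Gil, D.~Holmes, and R.~de~Jong.
\newblock Rings of Siegel--Jacobi forms of bounded relative index are not finitely generated.
\newblock arXiv:2203.14583.

\bibitem[CGHX21]{CGHX}
S.~Cantat, Z.~Gao, P.~Habegger, and J.~Xie.
\newblock The geometric Bogomolov conjecture.
\newblock {\em Duke Math. J.}, 170(2):247--277, 2021.

\bibitem[CC14]{CC14}
D.~Chen and I.~Coskun.
\newblock Extremal effective divisors on $\overline{\mathcal M}_{1,n}$.
\newblock {\em Math. Ann.}, 359:891--908, 2014.

\bibitem[CC15]{CC15}
D.~Chen and I.~Coskun.
\newblock Extremal higher codimension cycles on moduli spaces of curves.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 111(1):181--204, 2015.

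\bibitem[Cho26]{Choi}
D.~Choi.
\newblock Extremal effective cycles and nef line bundles on $\overline{\mathrm M}_{g,n}$.
\newblock arXiv:2606.25576.

\bibitem[EGH10]{EGH}
C.~Erdenberger, S.~Grushevsky, and K.~Hulek.
\newblock Some intersection numbers of divisors on toroidal compactifications of $\mathcal A_g$.
\newblock {\em J. Algebraic Geom.}, 19:99--132, 2010.

\bibitem[FC90]{FC}
G.~Faltings and C.-L. Chai.
\newblock {\em Degeneration of abelian varieties}.
\newblock Springer, Berlin, 1990.

\bibitem[FL16]{FL}
M.~Fulger and B.~Lehmann.
\newblock Morphisms and faces of pseudo-effective cones.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 112(4):651--676, 2016.

\bibitem[GV19]{GV}
T.~Gauthier and G.~Vigny.
\newblock The geometric dynamical Northcott and Bogomolov properties.
\newblock arXiv:1912.07907.

\bibitem[GSZ19]{GSZ}
V.~Gritsenko, N.-P. Skoruppa, and D.~Zagier.
\newblock Theta blocks.
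\newblock arXiv:1907.00188.

\bibitem[GH22]{GH}
S.~Grushevsky and K.~Hulek.
\newblock On the cone of effective surfaces on $\overline{\mathcal A}_3$.
\newblock {\em Mosc. Math. J.}, 22(4):657--703, 2022.

\bibitem[GMST24]{GMST}
S.~Grushevsky, G.~Mondello, R.~Salvati~Manni, and J.~Tsimerman.
\newblock Compact subvarieties of the moduli space of complex abelian varieties.
\newblock arXiv:2404.06009.

\bibitem[KS03]{KS}
S.~Keel and L.~Sadun.
\newblock Oort's conjecture for $A_g\otimes\mathbb C$.
\newblock {\em J. Amer. Math. Soc.}, 16(4):887--900, 2003.

\bibitem[KU23]{KU}
N.~Khelifa and D.~Urbanik.
\newblock Existence and density of typical Hodge loci.
\newblock arXiv:2303.16179.

\bibitem[Mac95]{Mac}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem[MPT19]{MPT}
N.~Mok, J.~Pila, and J.~Tsimerman.
\newblock Ax--Schanuel for Shimura varieties.
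\newblock {\em Ann. of Math. (2)}, 189(3):945--978, 2019.

\bibitem[Mul21]{Mul}
S.~Mullane.
\newblock Non-polyhedral effective cones from the moduli space of curves.
\newblock {\em Trans. Amer. Math. Soc.}, 374(9):6397--6415, 2021.

\bibitem[Mum77]{Mum}
D.~Mumford.
\newblock Hirzebruch's proportionality theorem in the non-compact case.
\newblock {\em Invent. Math.}, 42:239--272, 1977.

\bibitem[Pra91]{Pra}
P.~Pragacz.
\newblock Algebro-geometric applications of Schur $S$- and $Q$-polynomials.
\newblock In {\em Topics in invariant theory}, Lecture Notes in Math. 1478, pages 130--191. Springer, 1991.

\bibitem[Sat65]{Sat}
I.~Satake.
\newblock Holomorphic imbeddings of symmetric domains into a Siegel space.
\newblock {\em Amer. J. Math.}, 87:425--461, 1965.

\bibitem[SB06]{SB06}
N.~Shepherd-Barron.
\newblock Perfect forms and the moduli space of abelian varieties.
\newblock {\em Invent. Math.}, 163(1):25--45, 2006.

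\bibitem[SB16]{SB16}
N.~Shepherd-Barron.
\newblock An exceptional locus in the perfect compactification of $A_g$.
\newblock arXiv:1604.05954.

\bibitem[Zie89]{Zie}
C.~Ziegler.
\newblock Jacobi forms of higher degree.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 59:191--224, 1989.

\end{thebibliography}

\end{document}
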